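# A short proof of the Lu–Xi period formula for $\mathrm{Sp}_{2n}\backslash\mathrm{GL}_{2n+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Xi computed the $\mathrm{Sp}_{2n}$-periods of cusp forms and of maximal cuspidal Eisenstein series on $\mathrm{GL}_{2n+1}$. We give a short proof over every global field. Translating the period by a torus that centralizes $\mathrm{Sp}_{2n}$ yields an asymptotic formula with a rapidly decreasing error. The error is a linear form in a finite-dimensional space on which the torus acts, and this forces it to vanish. Convergence comes from the same estimate, and the Jacquet–Rallis vanishing theorem is a by-product.

## 1. Introduction

Let $F$ be a global field with adèle ring $\mathbb A$, and write $[L]=L(F)\backslash L(\mathbb A)$. Let $G=\mathrm{GL}_{2n+1}$ with $n\ge1$. Let $H=\mathrm{Sp}_{2n}$, in the upper left corner, be the group of the form $\left(\begin{smallmatrix}0&J\\-J&0\end{smallmatrix}\right)$, where $J$ is the antidiagonal matrix of ones.

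Let $P$ and $Q$ be the standard parabolic subgroups of $G$ of types $(n,n+1)$ and $(2n,1)$. Then $P_H=P\cap H$ is the Siegel parabolic subgroup of $H$. Write $f_S$ for the constant term of $f$ along a parabolic subgroup $S$, and put
$$\mathcal P(f)=\int_{[H]}f(h)\,dh .$$

The following theorem confirms a case of the relative Langlands duality of Ben-Zvi, Sakellaridis and Venkatesh [BZSV].

**Theorem 1** (Lu–Xi [LX1, Theorem 1.1.3]). *The periods below converge absolutely.*

1. *If $f$ is a cusp form, or an Eisenstein series induced from cuspidal data on $\mathrm{GL}_{n_1}\times\mathrm{GL}_{n_2}$ with $\{n_1,n_2\}\ne\{n,n+1\}$, then $\mathcal P(f)=0$.*
2. *Let $\Pi=\Pi_n\boxtimes\Pi_{n+1}$ be a unitary cuspidal representation of $\mathrm{GL}_n\times\mathrm{GL}_{n+1}$. Let $0\neq\varphi=\otimes\varphi_v\in\mathrm{Ind}_P^G\Pi$ and $f=E(\varphi,0)$. Then*
$$\frac{|\mathcal P(f)|^2}{\langle f,f\rangle_{\rm Pet}}=\frac{\zeta^*(1)\zeta(3)\cdots\zeta(2n+1)}{\zeta(2)\zeta(4)\cdots\zeta(2n)}\,\frac{L^*(1,\Pi,\hat\rho_0)}{L^*(1,\Pi,\mathrm{Ad})^2}\prod_v\frac{|\mathcal P_v^\natural(f_v)|^2}{\langle f_v,f_v\rangle^\natural}.$$

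Here all $L$-functions are completed, a star denotes the leading Laurent coefficient, and
$$L(s,\Pi,\mathrm{Ad})=L(s,\Pi_n\times\Pi_n^\vee)\,L(s,\Pi_{n+1}\times\Pi_{n+1}^\vee),$$
$$L(s,\Pi,\hat\rho_0)=L(s,\Pi,\mathrm{Ad})\,L(s,\Pi_n^\vee\times\Pi_{n+1})\,L(s,\Pi_n\times\Pi_{n+1}^\vee).$$
The measures, the norm and the local factors are those of [LX1]. They are recalled in §6.

Let $\mathcal E$ be the span of the cusp forms on $G$ and of the Eisenstein series $E(\varphi,\lambda)$. Here $\varphi$ is any cuspidal automorphic form attached to a maximal parabolic subgroup, and $\lambda$ is any point of holomorphy. The substance of Theorem 1 is the following identity, which also contains the more general [LX1, Theorem 6.3.1].

**Theorem 2.** *For every $f\in\mathcal E$,*
$$\int_{[H]}f(h)\,dh=\int_{P_H(F)\backslash H(\mathbb A)}f_P(h)\,dh,$$
*and both integrals converge absolutely.*

### Earlier work

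Jacquet and Rallis [JR] proved that cusp forms on $\mathrm{GL}_{2n}$ have zero symplectic period. The cuspidal case of Theorem 1(1) is stated by Ash, Ginzburg and Rallis [AGR]; see the comment on their argument in [LX1, §4.3]. I know of two approaches to the Eisenstein case.

- The proof in [LX1] obtains convergence from Zydor's truncation [Zy], or from Harder–Narasimhan filtrations over function fields. It proves auxiliary vanishing results by inductive Fourier expansion. It then classifies the $H$-orbits on $P\backslash G$ into four families, analyses their stabilizers, and unfolds pseudo-Eisenstein series. A Paley–Wiener argument passes to Eisenstein series.
- The sequel [LX2] proves a more general theorem over number fields. By successive Fourier expansions, it unfolds the period of a Schwartz function with suitable cuspidal support to a degenerate Whittaker integral. It then extends this identity by continuity, using the coarse spectral decomposition and the extension of the Rankin–Selberg period in [BPCZ, §7]. Mukherjee [Mu] carries out the local $L^2$ version of the unfolding, following [SV, §9.5].

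### What is new

The contribution of this paper is the proof of Theorem 2. The element $a_t=\mathrm{diag}(1_{2n},t)$ commutes with $H$, and each step uses it.

- As $|t|\to0$, the set $[H]a_t$ goes to infinity, where $f$ is close to its constant terms. This gives Theorem 2 up to a term coming from $Q$ and an error $O(|t|^N)$ (§3).
- The error vanishes by linear algebra (§4).
- The term from $Q$ vanishes, because otherwise $a_t$ would act on a nonzero period by two different characters (§5).

The proof needs no truncation, inductive unfolding, orbit-by-orbit computation, pseudo-Eisenstein series or spectral decomposition. It uses no result of [LX1], [LX2] or [JR]. As in both earlier approaches, classical Rankin–Selberg theory supplies the Euler product at the end.

The principle behind §4, that a nonzero exponential polynomial cannot decay faster than every exponential, is familiar from the asymptotics of matrix coefficients. The action of the normalizer of $H$ is a standard tool for spherical varieties [SV]. To my knowledge these ideas have not been used to evaluate this period.

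I do not treat the separate geometric theorem in Z. Wang's appendix to [LX1], or the additional cases in [LX2].

## 2. Standard facts

Automorphic forms are smooth but need not be $K_\infty$-finite. Induction is normalized. We write $(g\cdot f)(x)=f(xg)$. The space $\mathcal E$ is stable under these translations and under composition with $\iota(g)={}^tg^{-1}$. We use three standard properties.

**(E1) Growth** ([MW, IV.1], [La]). Each $f\in\mathcal E$ has uniform moderate growth. That is, it is right invariant under a compact open subgroup of the finite adelic points, and $f$ and all its archimedean right derivatives are $O(\|g\|^C)$ with a single exponent $C$. Its constant terms inherit this property.

**(E2) Constant terms** ([MW, II.1.7]). Let $f=E(\varphi,\lambda)$ be induced from the maximal parabolic subgroup $S$. Since $2n+1$ is odd, $S$ is not conjugate to its opposite $\bar S$. Then:

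- $f_S$ is the inducing section $\varphi_\lambda$;
- if $\varphi_\lambda\in\mathrm{Ind}_S^G\Pi$, then $f_{\bar S}\in\mathrm{Ind}_{\bar S}^G\Pi$;
- the constant term along any proper parabolic subgroup not conjugate to $S$ or $\bar S$ is zero.

**(E3) Local components.** For $f\in\mathcal E$ and almost all $v$, the $G(F_v)$-module generated by $f$ has finite length, and each irreducible subquotient is a quotient of a principal series.

Indeed, cuspidal representations are unramified at almost all places, and forming Eisenstein series is equivariant. A general $\varphi$ is a finite sum of sections of induced cuspidal representations times polynomials in the logarithms of the block determinant norms, and one filters by degree. Finally, principal series have finite length, and each of their irreducible subquotients is a quotient of some principal series [BZ2, §2].

We also need the usual approximation by constant terms [MW, §I.2], in the following form. For a diagonal matrix $y\in G(\mathbb A)$ put
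$$s_i=\log|y_i|,\qquad r=\max_i|s_i|.$$
For a nonempty proper subset $I\subset\{1,\dots,2n+1\}$, let $f_I$ be the constant term along the stabilizer of $\langle e_i:i\in I\rangle$. Define the *gap* and the *width* of $I$ by
$$g_I=\min_{i\in I}s_i-\max_{j\notin I}s_j,\qquad w_I=\max\{|s_i-s_j|:\ i,j\in I\ \text{ or }\ i,j\notin I\}.$$
We use the subscripts $P$ and $Q$ for $I=\{1,\dots,n\}$ and $I=\{1,\dots,2n\}$.

**Lemma 3.** *For $f\in\mathcal E$ there is $C$ such that, for every $N>0$, uniformly for diagonal $y$ and for $k$ in a compact set,*
$$|f(yk)-f_I(yk)|\ll e^{Cr-Ng_I},\qquad |f_I(yk)|\ll e^{Cr-Nw_I}.$$

*Proof.* We recall the standard argument. By (E1) we may assume that $g_I$, respectively $w_I$, is positive. Consider the function $u\mapsto f(uyk)$ on $[U_I]$, where $U_I$ is the abelian unipotent radical. Its mean is $f_I(yk)$. We may change $y$ by rational diagonal matrices and absorb bounded factors into $k$.

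Over a number field we may thus assume $y_i\in\mathbb R_{>0}\subset F_\infty^\times$. Our function then lives on a fixed real torus, and by (E1) its derivatives of order $N[F:\mathbb Q]$ are $O(e^{Cr-Ng_I})$ for each integer $N\geq1$. The same bound therefore holds for its deviation from its mean. Over a function field we may assume that $y$ is supported at one place. By strong approximation the function is constant once $g_I$ is large. This proves the first bound.

For the second, one of $I$ and $I^c$ has diameter $w_I$, and so splits into two parts separated by a gap of at least $w_I/(2n)$. Apply the same argument to $f_I$ and the corresponding unipotent radical in the Levi subgroup. The mean is now zero by (E2). ∎

## 3. The asymptotic formula

Let $X$ be the group of adelic matrices
$$x=\mathrm{diag}(x_1,\dots,x_n,x_n^{-1},\dots,x_1^{-1},1),$$
and let $X^+$ be the subset where $|x_1|\ge\dots\ge|x_n|\ge1$. Let $U_H$ be the unipotent radical of $P_H$. Reduction theory for $H$ and for $\mathrm{GL}_n$ [MW, I.2.1] gives a compact set $\Omega\subset H(\mathbb A)$ with
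$$H(\mathbb A)=H(F)X^+\Omega=P_H(F)U_H(\mathbb A)X\Omega. \tag{1}$$
The bounded unipotent part of a Siegel set has been conjugated past the torus and absorbed into $\Omega$.

Let $t$ be an idèle with $\tau=-\log|t|\ge0$. For $x\in X$ and $k\in\Omega$ we have $xka_t=yk$, where $y=xa_t$. The logarithmic coordinates of $y$ are
$$(s_1,\dots,s_n,-s_n,\dots,-s_1,-\tau).$$
Call a quantity *negligible* if it is $O(e^{-Nr})$ for every $N$, uniformly in the $x,k,t$ under consideration.

**Lemma 4.** *For $f\in\mathcal E$, $x\in X^+$ and $k\in\Omega$, the value $(f-f_P-f_Q)(xka_t)$ is negligible.*

*Proof.* Here $r=\max(s_1,\tau)$ and $w_Q=2s_1$. We apply Lemma 3.

*Suppose $w_Q\le r/2$.* Then $\tau=r$ and $w_P\ge\tau-s_1=g_Q\ge3r/4$. So $f-f_Q$ and $f_P$ are negligible.

*Suppose $w_P\le r/2$.* Then $s_1,\dots,s_n,\tau$ are all at least $r/2$, so $g_P\ge r$ and $w_Q\ge r$. So $f-f_P$ and $f_Q$ are negligible.

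*Suppose both widths exceed $r/2$.* Then $f_P$ and $f_Q$ are negligible, and we must show that $f$ is. The $2n+1$ coordinates span an interval of length at least $r>0$, so some $I$ has $g_I\ge r/(2n)$. Thus $f-f_I$ is negligible, and it suffices to show that $w_I\ge r/(2n)$. Since $s_1$ is the largest coordinate, $I\cap\{1,\dots,2n\}=\{1,\dots,p\}$ with $p\ge1$.

- If $2n+1\in I$, then $w_I\ge s_1+\tau\ge r$.
- If $p\notin\{n,2n\}$, then $I$ does not separate the indices $2n-p$ and $2n-p+1$. By symmetry, $w_I\ge s_{2n-p}-s_{2n-p+1}=s_p-s_{p+1}\ge g_I$.
- Otherwise $w_I$ is $w_P$ or $w_Q$, and so exceeds $r/2$. ∎

Put $Y=P_H(F)\backslash H(\mathbb A)$ and $g^*=J\,{}^tg^{-1}J$. Let $K_H$ be the standard maximal compact subgroup of $H(\mathbb A)$. Define
$$\nu(h)=\log|\det g|\quad\text{for } h\in U_H(\mathbb A)\,\mathrm{diag}(g,g^*,1)\,K_H .$$
Since $\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(\mathbb A)^1$ has finite volume, the Iwasawa decomposition gives
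$$\int_Ye^{-N|\nu(h)|}\,dh<\infty\qquad(N>n+1). \tag{2}$$

**Proposition 5.** *For $f\in\mathcal E$, the three integrals in*
$$\ell(f)=\int_{[H]}f-\int_{[H]}f_Q-\int_Yf_P$$
*converge absolutely. Moreover $\ell(a_t\cdot f)=O(|t|^N)$ for $|t|\le1$ and every $N$.*

*Proof.* **Convergence.** Take $t=1$. On $X^+\Omega$ we have $w_P,w_Q\ge s_1=r$. So $f_P$ and $f_Q$ are bounded there, and so is $f$ by Lemma 4. As $[H]$ has finite volume, the first two integrals converge.

For the third, use (1) to represent a point of $Y$ by $h=uxk$, with $u\in U_H(\mathbb A)$, $x\in X$ and $k\in\Omega$. Put $b=\max_{i\le n}|s_i|$. For every $t$ with $|t|\le 1$ we have $f_P(ha_t)=f_P(yk)$ and
$$r=\max(b,\tau),\qquad |\nu(h)|\le nb+O(1),\qquad w_P\ge\max_{i\le n}|s_i-\tau|\ge b-\tau. \tag{3}$$
For $t=1$, Lemma 3 now gives
$$|f_P(h)|\ll e^{-N|\nu(h)|}\quad\text{for every }N, \tag{4}$$
and (2) applies.

**Comparison of domains.** Choose a measurable fundamental domain $D\subset X^+\Omega$ for $H(F)$. It injects into $Y$, and we regard it as a subset of $Y$. We claim that there is $c>0$ such that the class of $h=uxk$ lies in $D$ whenever $s_1,\dots,s_n>c$.

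Choose $\gamma\in H(F)$ with $\gamma h=x'k'\in D$, where $x'\in X^+$ and $k'\in\Omega$. Since $u$ fixes $e_1,\dots,e_n$,
$$\gamma_{ij}=x'_{ii}\,(k'k^{-1})_{ij}\,x_j^{-1}\qquad(j\le n<i\le2n).$$
Here $|x'_{ii}|\le1$, and the middle factor lies in a fixed compact subset of $\mathbb A$. If $\gamma_{ij}\ne0$, the product formula gives $1=|\gamma_{ij}|\ll e^{-s_j}$, which is false for large $c$. So $\gamma\in P_H(F)$, which proves the claim.

**The estimate.** We have
$$\ell(a_t\cdot f)=\int_D(f-f_Q-f_P)(ha_t)\,dh-\int_{Y\smallsetminus D}f_P(ha_t)\,dh .$$
The first term is $O(|t|^N)$ by Lemma 4, since $r\ge\tau$.

On $Y\smallsetminus D$, the claim gives $s_j\le c$ for some $j\le n$, so $w_P\ge\tau-c$. Together with $w_P\ge b-\tau$, this gives $2w_P\ge r-c$. Hence $f_P(ha_t)$ is negligible. By (3) it is $O(|t|^Ne^{-N|\nu(h)|})$ for every $N$, and (2) finishes the proof. ∎

## 4. The asymptotic formula is exact

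We need the well-known fact that $H$ is spherical in $G$, in the following form.

**Lemma 6.** *Let $v$ be a finite place. Let $\pi$ be a representation of $G(F_v)$ of finite length whose irreducible subquotients are quotients of principal series. Then $\mathrm{Hom}_{H(F_v)}(\pi,\mathbb C)$ is finite-dimensional.*

*Proof.* All groups in this proof are groups of $F_v$-points. We may assume that $\pi$ is induced from a character of the upper triangular group $B$. It suffices to show that $B\backslash G/H$ is finite. For then $\pi|_H$ has a finite filtration by representations compactly induced from characters. Each of these has at most one invariant linear form up to scalars, by Frobenius reciprocity [BZ1, §§1–2].

The group $H$ is the stabilizer of a pair consisting of an alternating form and a linear form on $F_v^{2n+1}$, namely the symplectic form extended by zero and the last coordinate. We show that $B$ has finitely many orbits on all such pairs $(\omega,\xi)$.

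If $\omega\ne0$, take the least $i$ with $\omega(e_i,\cdot)\ne0$, and then the least $j$ with $\omega(e_i,e_j)\ne0$. Scale so that $\omega(e_i,e_j)=1$, and replace every other $e_l$ by
$$e_l-\omega(e_i,e_l)e_j+\omega(e_j,e_l)e_i .$$
This change of basis is triangular, by the minimality of $i$ and $j$, and it splits off the plane $\langle e_i,e_j\rangle$. Repeating it brings $\omega$ to one of finitely many forms $\sum e_i^*\wedge e_j^*$, where the sum is over disjoint pairs.

The stabilizer of such a form in $B$ contains the triangular subgroup of $\mathrm{SL}_2$ on each of these planes, and the scalars on each remaining coordinate line. These groups have three and two orbits, respectively, on the linear forms of the plane or line. So the stabilizer has finitely many orbits on the forms $\xi$. ∎

**Proposition 7.** *The linear form $\ell$ vanishes on $\mathcal E$.*

*Proof.* Given $f$, choose a finite place $v$ as in (E3), with uniformizer $\varpi$. Let $\pi\subset\mathcal E$ be the $G(F_v)$-module generated by $f$. Let $\mathcal L$ be the space of $H(F_v)$-invariant linear forms $\mu$ on $\pi$ such that, for all $f'\in\pi$ and all $N$,
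$$\mu(a_\varpi^{\,j}\cdot f')=O(|\varpi|^{Nj})\qquad(j\to+\infty).$$
By Proposition 5, $\ell|_\pi\in\mathcal L$. By Lemma 6, $\mathcal L$ is finite-dimensional.

Since $a_\varpi$ commutes with $H$, the map $\mu\mapsto\mu\circ a_\varpi$ is an injective endomorphism of $\mathcal L$. If $\mathcal L\ne0$, this map has an eigenvector $\mu\neq0$ with eigenvalue $\alpha\ne0$. Then $\alpha^j\mu(f')=O(|\varpi|^{Nj})$ for all $f'$ and $N$, which forces $\mu=0$. Hence $\mathcal L=0$. ∎

## 5. The term from $Q$ vanishes

**Corollary 8** (Jacquet–Rallis). *Every cusp form $\phi$ on $\mathrm{GL}_{2n}$ satisfies $\int_{[H]}\phi=0$.*

*Proof.* For $n=1$, this says that a cuspidal function on $\mathrm{SL}_2$ is orthogonal to the constants. Let $n\ge2$. On $H(\mathbb A)$, the form $\phi$ agrees with a finite sum of vectors in irreducible cuspidal representations. So we may assume that it lies in one such representation $\sigma$.

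Take $z$ real and sufficiently negative, and choose $\varphi\in\mathrm{Ind}_Q^G(\sigma\boxtimes|\cdot|^z)$ that agrees with $\phi$ on $H(\mathbb A)$. Let $f$ be its Eisenstein series, which converges. By (E2), $f_Q=\varphi$ and $f_P=f_{\bar P}=0$. Since $\delta_Q^{1/2}(a_t)=|t|^{-n}$, Proposition 7 gives
$$\mathcal P(a_t\cdot f)=\int_{[H]}f_Q(ha_t)\,dh=|t|^{z-n}\int_{[H]}\phi .$$

The involution $\iota$ preserves $H$ and its measure, and takes $P,Q$ to $\bar P,\bar Q$. Proposition 7 applied to $(a_t\cdot f)\circ\iota$, together with (E2), therefore gives
$$\mathcal P(a_t\cdot f)=\int_{[H]}f_{\bar Q}(ha_t)\,dh=|t|^{z+n}\int_{[H]}f_{\bar Q}.$$
Both formulas hold for all $t$, and the exponents differ. So $\int_{[H]}\phi=0$. ∎

**Proof of Theorem 2.** For $f\in\mathcal E$, the restriction of $f_Q$ to $\mathrm{GL}_{2n}(\mathbb A)$ is a cusp form, by (E2). So $\int_{[H]}f_Q=0$. Now apply Propositions 5 and 7. ∎

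**Proof of Theorem 1(1).** In these cases $f_P=0$, by cuspidality or by (E2). ∎

## 6. The Euler product

It remains to recognize the right side of Theorem 2 as a classical Rankin–Selberg integral. This last step is the same as in [LX1, §6.4].

### Normalizations

Fix a nontrivial character $\psi$ of $F\backslash\mathbb A$. Unipotent groups carry the self-dual measures. Put
$$\Delta_{\mathrm{GL}_d}=\zeta^*(1)\zeta(2)\cdots\zeta(d),\qquad\Delta_H=\zeta(2)\zeta(4)\cdots\zeta(2n).$$
For $L=\mathrm{GL}_d$ or $H$, let $\Delta_{L,v}$ be the corresponding product of local zeta factors, and let $d^*g_v$ be the measure given by the standard invariant top form. The local measure is $dg_v=\Delta_{L,v}\,d^*g_v$, and the Tamagawa measure is $\Delta_L^{-1}\prod_vdg_v$.

Let $M=\mathrm{GL}_n\times\mathrm{GL}_{n+1}$, with the product measures and $\Delta_M=\Delta_{\mathrm{GL}_n}\Delta_{\mathrm{GL}_{n+1}}$. For $g\in G(\mathbb A)$, define $\phi_g\in\Pi$ by $\phi_g(m)=\delta_P(m)^{-1/2}\varphi(mg)$. Let $\|\phi_g\|^2$ be the mean of $|\phi_g|^2$ over $Z_M(\mathbb A)M(F)\backslash M(\mathbb A)$, and put
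$$\langle f,f\rangle_{\rm Pet}=\int_{P(\mathbb A)\backslash G(\mathbb A)}\|\phi_g\|^2\,dg .$$
Over a number field this is the norm of [LX1], because $\mathrm{GL}_d$ has Tamagawa number one.

Let $N_d\subset\mathrm{GL}_d$ and $N_H\subset H$ be the upper unitriangular subgroups. Put
$$W(g)=\int_{[N_n\times N_{n+1}]}\varphi(ug)\,\psi\Big(\sum_{i\ne n}u_{i,i+1}\Big)\,du=\prod_vW_v(g_v),$$
where $W_v$ is spherical with $W_v(1)=1$ for almost all $v$. The function $W$ is left $N_H(\mathbb A)$-invariant. The local periods are defined, by analytic continuation from large $\mathrm{Re}\,z$, as
$$Z_v(z)=\int_{N_H(F_v)\backslash H(F_v)}W_v(h)e^{-z\nu(h)}dh,\qquad \mathcal P_v^\natural(f_v)=\frac{Z_v(z)}{L(1+z,\Pi_{n,v}^\vee\times\Pi_{n+1,v})}\bigg|_{z=0}.$$

### Two classical results

For $g\in\mathrm{GL}_n$, put $m(g)=\mathrm{diag}(g^*,g,1)\in M\cap H$. Recall that $g\mapsto g^*$ takes $\Pi_n$ to $\Pi_n^\vee$.

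**(RS1)** ([JPSS], [J]; see also [C]). For $\phi\in\Pi$ with Whittaker function $W_\phi$, and for large $\mathrm{Re}\,z$,
$$\int_{[\mathrm{GL}_n]}\phi(m(g))|\det g|^{z+\frac12}dg=\int_{N_n(\mathbb A)\backslash\mathrm{GL}_n(\mathbb A)}W_\phi(m(g))|\det g|^{z+\frac12}dg,$$
with absolute convergence. The corresponding local integrals, divided by $L(1+z,\Pi_{n,v}^\vee\times\Pi_{n+1,v})$, are entire in $z$ and continuous in the Whittaker function. They equal $1$ for normalized unramified data.

**(RS2)** ([JS, §4]; see also [Zh, Proposition 3.1]). Let $\phi$ be a vector in a unitary cuspidal representation $\sigma$ of $\mathrm{GL}_d$, with Whittaker function $\prod_v W'_v$. The mean of $|\phi|^2$ is $\Delta_{\mathrm{GL}_d}^{-1}L^*(1,\sigma\times\sigma^\vee)\prod_v\beta_v(W'_v)$, where
$$\beta_v(W'_v)=\frac{\Delta_{\mathrm{GL}_d,v}}{L(1,\sigma_v\times\sigma_v^\vee)}\int_{N_{d-1}(F_v)\backslash\mathrm{GL}_{d-1}(F_v)}|W'_v(\mathrm{diag}(g,1))|^2\,d^*g .$$
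The Hermitian form $\beta_v$ is invariant, and equals $1$ for normalized unramified data.

Write $\beta_v$ also for the tensor product of these forms on the Whittaker model of $\Pi_v$. The local norm is
$$\langle f_v,f_v\rangle^\natural=\int_{P(F_v)\backslash G(F_v)}\beta_v\big(m\mapsto\delta_P(m)^{-1/2}W_v(mg)\big)\,dg .$$

### Proof of Theorem 1(2)

By (E2), $f_P=\varphi$. By (2) and (4), the function
$$Z(z)=\int_Y\varphi(h)e^{-z\nu(h)}\,dh$$
is entire, and Theorem 2 says that $Z(0)=\mathcal P(f)$.

At $m(g)$, the functions $\delta_P^{1/2}$, $\delta_{P_H}^{-1}$ and $e^{-z\nu}$ take the values $|\det g|^{-n-1/2}$, $|\det g|^{n+1}$ and $|\det g|^z$. So the Iwasawa decomposition gives, for the appropriate Haar measure on $K_H$,
$$Z(z)=\int_{K_H}\int_{[\mathrm{GL}_n]}\phi_k(m(g))\,|\det g|^{z+\frac12}\,dg\,dk .$$
Applying (RS1) to the inner integral gives, for large $\mathrm{Re}\,z$,
$$Z(z)=\int_{N_H(\mathbb A)\backslash H(\mathbb A)}W(h)e^{-z\nu(h)}\,dh=\Delta_H^{-1}\prod_vZ_v(z).$$

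In the same way, $Z_v(z)$ is an integral over $K_{H,v}$ of the local integrals in (RS1). Its quotient by the local $L$-factor is therefore entire, and equals $1$ for almost all $v$. Continuing to $z=0$ gives
$$\mathcal P(f)=\Delta_H^{-1}\,L(1,\Pi_n^\vee\times\Pi_{n+1})\prod_v\mathcal P_v^\natural(f_v). \tag{5}$$

The measure on $P(\mathbb A)\backslash G(\mathbb A)$ is $\Delta_M/\Delta_G$ times the product of the local measures. So (RS2) gives
$$\langle f,f\rangle_{\rm Pet}=\Delta_G^{-1}\,L^*(1,\Pi,\mathrm{Ad})\prod_v\langle f_v,f_v\rangle^\natural. \tag{6}$$

Since $\Pi$ is unitary,
$$|L(1,\Pi_n^\vee\times\Pi_{n+1})|^2=\frac{L^*(1,\Pi,\hat\rho_0)}{L^*(1,\Pi,\mathrm{Ad})}.$$
Also
$$\frac{\Delta_G}{\Delta_H^2}=\frac{\zeta^*(1)\zeta(3)\cdots\zeta(2n+1)}{\zeta(2)\zeta(4)\cdots\zeta(2n)}.$$
Dividing the squared absolute value of (5) by (6) proves the theorem. ∎
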